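\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact time discretization of controlled diffusion processes\\ with measurable drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a uniformly elliptic stochastic differential equation in dimension $d$ whose drift is bounded, measurable and controlled, and whose diffusion matrix is H\"older continuous and not controlled. We construct a controlled Markov chain, on a random time grid and with one evaluation of the drift per step, which has exactly the same occupation measure as the diffusion under every Markov policy. The continuous-time control problem is therefore equivalent to an explicit Markov decision process. Values, optimal policies and Markov Nash equilibria coincide, with no time discretization error. For additive noise and a drift bounded by $B$, the mean time-step is $1/((2d+1)B^2)$, and no exact translation invariant chain has a mean step above $1/(2dB^2)$. When the diffusion matrix is controlled, we prove that no exact scheme exists.
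\end{abstract}

\section{Introduction}

Optimal feedbacks in stochastic control are often discontinuous. A bang-bang rule switches the drift across an interface that is not known in advance, and a rule learned from data has no regularity one can rely on. A discretization meant for control should therefore work for all measurable feedbacks at once. We study this question for the equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(s,X_s,\alpha_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\ge0,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, $(\alpha_t)$ takes its values in an action space $\A$, and $b$ is measurable with Euclidean norm at most $B>0$.

For a fixed feedback, \eqref{sde} is an equation with irregular drift. The weak error of the Euler-Maruyama scheme for such equations is studied in \cite{KLY,KM}. Bencheikh and Jourdain \cite{BJ}, whose work is our starting point, treat additive noise and an arbitrary bounded measurable drift. They randomize the time variable, compare two mild equations, and obtain the order $1/2$ in total variation. The order becomes $1$, up to a logarithm, under a condition on the divergence of the drift, which a general feedback does not satisfy. Integrable drifts are considered in \cite{JM}, and the strong order $1/2-$ with multiplicative noise is proved in \cite{DGL}.

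For uncontrolled equations, the bias can be removed in two ways. The estimators of \cite{BK,HTT} run a chain on a random grid and attach signed weights to it. Exact samplers use rejection. They go back to Beskos and Roberts \cite{BR} in dimension one, and Blanchet, Jin and Liu \cite{BJL} recently obtained a finite expected cost in every dimension for $\mathcal C^1_b$ coefficients. An approximate rejection sampler for bounded measurable drifts appears in \cite[Appendix F.2]{WZ}. Neither approach gives a controlled Markov chain. Signed weights destroy the monotonicity on which dynamic programming rests, and a rejection step evaluates the feedback at many auxiliary points.

For controlled equations, the available discretizations are approximations. They include the Markov chains of Kushner and Dupuis \cite{KD} and piecewise constant policies. For the latter, Krylov \cite{K99} proved the order $1/6$ and Jakobsen, Picarelli and Reisinger \cite{JPR} the order $1/4$, for Lipschitz data and a possibly degenerate and controlled volatility. Time discretization errors also enter the analysis of learning algorithms for diffusions \cite{BKa,PY,PZZ}. Jump processes with bounded rates behave differently. By uniformization \cite{Jen,Lip,Ser}, their control is \emph{exactly} equivalent to a discrete-time Markov decision process. That device uses the boundedness of the generator, and we know of no counterpart for diffusions.

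This paper provides one. Let us describe it for $\sigma=I$. At the state $(S_n,Y_n)\in\R_+\times\R^d$, the controller chooses an action $A_n$, and the chain moves to
\begin{equation}\label{chain}
S_{n+1}=S_n+\frac{2d}{B^2}\left(\xi-1+e^{-\xi}\right),\qquad Y_{n+1}=Y_n+\frac{\sqrt d}{B}\left(1-e^{-\xi}\right)\zeta .
\end{equation}
Here $\xi$ is exponential with rate $2d$, and $\zeta$ is independent of $\xi$ with density
\begin{equation}\label{skew}
G_1(z)\left(\frac12+\frac{|z|^2}{2d}+\frac{v\cdot z}{B\sqrt d}\right),\qquad v=b(S_n,Y_n,A_n),
\end{equation}
where $G_1$ is the standard Gaussian density. The first state $(S_0,Y_0)$ is obtained from $(0,x_0)$ by \eqref{chain}, with $\zeta$ standard Gaussian and $\xi$ the sum of two independent exponential variables with rates $2d$ and $2d+1$. We prove that, for every measurable feedback used in both models and every measurable $f\ge0$,
\begin{equation}\label{identity}
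\E\int_0^\infty f(t,X_t,\alpha_t)\,dt=\frac1{(2d+1)B^2}\,\E\sum_{n\ge0}f(S_n,Y_n,A_n).
\end{equation}
There is no weight, no rejection and no small parameter. The same statement holds, with another explicit chain, for any H\"older continuous and uniformly elliptic diffusion matrix.

Like \cite{BJ}, we start from a mild equation. The new point is to replace the heat kernel by a thinner kernel that loses mass and is a subsolution for all drifts bounded by $B$ simultaneously. The mild equation then has a nonnegative kernel and can be read as the renewal equation of a Markov chain. The construction is related to the parametrix method \cite{BK} and to the comparison with extremal drifts of Qian and Zheng \cite{QZ}.

Section \ref{main} states the results and derives the mild equation. The kernels are constructed in Section \ref{kernels}. Section \ref{proofs} establishes the equivalence and its consequences, and Section \ref{limits} the two optimality statements.

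\subsection*{Notation:}
\begin{itemize}
\item $G_t$ is the density of the Gaussian law $\mathcal N(0,tI)$ on $\R^d$, and $a:D^2=\sum_{i,j}a_{ij}\partial^2_{x_ix_j}$.
\item $\|\mu\|_{\rm TV}$ is the supremum of $\int\varphi\,d\mu$ over measurable $\varphi$ with values in $[-1,1]$.
\item For functions on $(0,\infty)$, $(g*h)(s)=\int_0^sg(u)h(s-u)\,du$. By convention $q^{*0}*h=h$.
\item Measurable means Borel, and $\mathcal P(\A)$ is the set of probability measures on $\A$.
\end{itemize}

\section{Main results}\label{main}

Throughout, $\A$ is a Polish space, $b$ and $\sigma$ are measurable, $|b|\le B$, and $a=\sigma\sigma^*$ satisfies, for some $\Lambda\ge1$ and $\gamma\in(0,1]$,
\begin{equation}\label{H}
\Lambda^{-1}I\le a\le\Lambda I,\qquad \|a(t,x)-a(s,y)\|\le\Lambda\left(|t-s|^{1/2}+|x-y|\right)^\gamma .
\end{equation}
A \emph{control} consists of a filtered probability space with a Brownian motion $W$, a progressively measurable $\mathcal P(\A)$-valued process $(\Pi_t)$, and a continuous adapted process $X$ such that
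\[
X_t=x_0+\int_0^tv_s\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad v_s=\int_\A b(s,X_s,\alpha)\,\Pi_s(d\alpha).
\]
Equation \eqref{sde} is the case $\Pi_t=\delta_{\alpha_t}$. The \emph{occupation measure} $\nu$ of the control is defined by
\[
\int f\,d\nu=\E\int_0^\infty\!\!\int_\A f(t,X_t,\alpha)\,\Pi_t(d\alpha)\,dt .
\]
A \emph{Markov policy} is a measurable map $\Pi:\R_+\times\R^d\to\mathcal P(\A)$, and a control \emph{follows} it if $\Pi_t=\Pi(t,X_t)$. Such a control exists, because the martingale problem is well posed for a bounded measurable drift under \eqref{H} \cite[Theorem 7.2.1]{SV}.

The chain is built from the following kernels.

\begin{prop}\label{ker}
There are a probability density $q$ on $(0,\infty)$ and a function $r(\tau,t,x,y)\ge0$, $\tau>0$, which depend only on $a$ and $B$ and have the following properties. Set
\[
M(\tau)=\int_\tau^\infty q,\qquad k^v=\Big(\partial_t-\partial_\tau+\tfrac12a(t,x):D_x^2+v\cdot\nabla_x\Big)r .
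\]
\begin{enumerate}
\item[(i)] The function $r$ and the derivatives appearing in $k^v$ are continuous. Locally uniformly in $(\tau,t,x)$, they are dominated by an integrable function of $y$. If $a$ does not depend on $t$, neither does $r$.
\item[(ii)] $\int r\,dy=M(\tau)$, $\int k^v\,dy=q(\tau)$ and $\int|y-x|^2r\,dy\le C\tau$.
\item[(iii)] $k^v\ge0$ whenever $|v|\le B$.
\item[(iv)] The density $q$ has a finite second moment and $q(\tau)\le c_q\tau^{\gamma/2-1}$ for some constant $c_q$.
\end{enumerate}
For $a=I$, one may take the kernels of \eqref{chain}--\eqref{skew}, with $\gamma=1$ and $c_q=B\sqrt d$. The mean of $q$ is then $1/((2d+1)B^2)$.
\end{prop}

We write $\theta=\int_0^\infty M$ for the mean of $q$, and
\[
R_\tau\varphi(t,x)=\int r(\tau,t,x,y)\varphi(y)\,dy,\qquad K^v_\tau\varphi(t,x)=\int k^v(\tau,t,x,y)\varphi(y)\,dy .
\]
Note that $k^v$ is affine in $v$.

The \emph{controlled chain} starts from $(S_0,Y_0)$ with density $\theta^{-1}r(s,0,x_0,y)$. A \emph{strategy} draws $A_n$ from a law that depends measurably on $(S_0,Y_0,A_0,\dots,S_n,Y_n)$. It follows the Markov policy $\Pi$ if this law is $\Pi(S_n,Y_n)$. Given the past and $A_n$, the pair $(S_{n+1}-S_n,Y_{n+1})$ has the density
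\[
(\tau,y)\mapsto k^{b(S_n,Y_n,A_n)}(\tau,S_n,Y_n,y).
\]
By (ii), the time-steps are independent with density $q$, whatever the strategy. The occupation measure $\hat\nu$ of a strategy is $\theta$ times the sum over $n\ge0$ of the laws of $(S_n,Y_n,A_n)$.

\begin{thm}\label{equiv}
Assume \eqref{H}, and let $b$ be measurable with $|b|\le B$.
\begin{enumerate}
\item[(i)] If a control and a strategy follow the same Markov policy, then $\nu=\hat\nu$.
\item[(ii)] Every control and every strategy has the occupation measure of some Markov policy.
\end{enumerate}
In particular, the diffusion and the chain have the same set of attainable occupation measures.
\end{thm}

The law at a fixed time is recovered by drawing the grid backwards from that time. Let $T>0$ and let $\Delta_1,\Delta_2,\dots$ be independent with density $q$. Denote by $t_1<\dots<t_{N+1}=T$ the positive terms of the sequence $T,\,T-\Delta_1,\,T-\Delta_1-\Delta_2,\dots$ Draw $Z_1$ with density $r(t_1,0,x_0,\cdot)/M(t_1)$. For $1\le j\le N$, draw $A_j$ from $\Pi(t_j,Z_j)$, and then $Z_{j+1}$ with density
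\[
k^{b(t_j,Z_j,A_j)}(t_{j+1}-t_j,t_j,Z_j,\cdot)\big/q(t_{j+1}-t_j).
\]

\begin{cor}\label{law}
If the control follows $\Pi$, then $Z_{N+1}$ has the law of $X_T$. The number $N$ of drift evaluations has a finite mean, and $\E N\le(2d+1)B^2T+13$ when $a=I$.
\end{cor}

\begin{remark}
\begin{itemize}
\item For additive noise, the total variation error $C\sqrt h$ of \cite{BJ} is thus replaced by zero, at a cost proportional to $T$.
\item To sample \eqref{skew}, draw $z$ from its even part. This is an equal mixture of $G_1$ and the isotropic law for which $|z|^2$ is $\chi^2_{d+2}$-distributed. Keep $z$ with probability $\frac12+\frac{\sqrt d\,v\cdot z}{B(d+|z|^2)}$ and take $-z$ otherwise. Sign flips of this kind are used in the approximate scheme of \cite{ILN}.
\item Holding the action constant on intervals of length $h$ has no uniform rate for measurable data. Take $d=1$, $\sigma=1$, $b=0$, $\A=\{-1,1\}$ and $f=\alpha\cos(x/\eps)$. The value on $[0,T]$ tends to $2T/\pi$ as $\eps\to0$, whereas each step with a frozen action earns at most $2\eps^2$ on average.
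\item The chain is not the diffusion observed at the times $S_n$. The results concern occupation measures and time marginals, not laws of paths, and the space variable is not discretized.
\end{itemize}
\end{remark}

We turn to dynamic programming. When $a$ does not depend on time and $\lambda>0$, set
\begin{equation}\label{disc}
\beta=\int_0^\infty e^{-\lambda\tau}q(\tau)\,d\tau,\qquad Q^v\varphi=\frac1\beta\int_0^\infty e^{-\lambda\tau}K_\tau^v\varphi\,d\tau,\qquad \mathcal R\varphi=\frac1\theta\int_0^\infty e^{-\lambda\tau}R_\tau\varphi\,d\tau .
\end{equation}
Then $\beta<1$, and $Q^v$ is a Markov kernel on $\R^d$ for $|v|\le B$.

\begin{thm}\label{bell}
Assume moreover that $\A$ is compact, that $f$ is bounded and measurable, and that $b$ and $f$ are continuous in $\alpha$.
\begin{enumerate}
\item[(i)] Suppose that $a,b,f$ do not depend on time, and let $V(x_0)$ be the supremum of $\int e^{-\lambda t}f\,d\nu$ over all controls. The discrete-time Bellman equation
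\begin{equation}\label{B1}
w(x)=\max_{\alpha\in\A}\left\{\theta f(x,\alpha)+\beta\,Q^{b(x,\alpha)}w(x)\right\}
\end{equation}
has a unique bounded measurable solution, and $V=\mathcal Rw$.
\item[(ii)] Let $g$ be bounded and measurable, and let $V(x_0)$ be the supremum of $\E g(X_T)+\int_{\{t\le T\}}f\,d\nu$ over all controls. Write $w_t=w(t,\cdot)$. The equation
\begin{equation}\label{B2}
w_t(x)=\max_{\alpha\in\A}\Big\{\theta f(t,x,\alpha)+\theta K_{T-t}^{b(t,x,\alpha)}g(t,x)+\int_0^{T-t}K_\tau^{b(t,x,\alpha)}w_{t+\tau}(t,x)\,d\tau\Big\}
\end{equation}
has a unique measurable solution on $[0,T)\times\R^d$ with $(T-t)^{1-\gamma/2}w$ bounded, and
\begin{equation}\label{V2}
V(x_0)=R_Tg(0,x_0)+\frac1\theta\int_0^TR_tw_t(0,x_0)\,dt .
\end{equation}
Let $V_n$ be given by \eqref{V2} with $w$ replaced by the $n$-th iterate of \eqref{B2} started from $0$. Then
\[
\|V-V_n\|_\infty\le\big(\|g\|_\infty+T\|f\|_\infty\big)\frac{\big(c_q\Gamma(\gamma/2)T^{\gamma/2}\big)^n}{\Gamma(1+n\gamma/2)} .
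\]
\end{enumerate}
In both cases measurable maximizers exist, and each of them is an optimal feedback for the diffusion.
\end{thm}

For additive noise, the last fraction equals $(\pi dB^2T)^{n/2}/\Gamma(1+n/2)$. So $n$ Bellman steps give an error of size $n^{-n/2+o(n)}$, for merely measurable data.

The next two theorems show that little can be gained on the step, and that the diffusion matrix has to be free of control.

\begin{thm}\label{step}
Let $\vartheta>0$, and let $P$ and $(P_v)_{|v|\le B}$ be probability measures on $\R_+\times\R^d$. Suppose that, for each $v$, the random walk $(S_n,Y_n)$ with initial law $P$ and step law $P_v$ satisfies
\[
\vartheta\,\E\sum_{n\ge0}f(S_n,Y_n)=\E\int_0^\infty f(t,vt+W_t)\,dt\quad\text{for all measurable }f\ge0 .
\]
Then $\vartheta\le1/(2dB^2)$.
\end{thm}

The mean step of \eqref{chain} is therefore optimal up to the factor $2d/(2d+1)$, even among translation invariant chains that are exact for constant drifts only.

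Now let $a_1\ne a_2$ be positive definite matrices. For each measurable $\phi:\R_+\times\R^d\to\{1,2\}$, choose a weak solution of
\[
dX^\phi_t=a^{1/2}_{\phi(t,X^\phi_t)}\,dW_t,\qquad X^\phi_0=0 .
\]
One exists by \cite[Theorem 2.6.1]{Kbook}. An \emph{algorithm} draws a random seed, evaluates $\phi$ at successive points and returns a point of $\R^d$. The evaluation points, the decision to stop and the output are measurable functions of the seed and of the answers already received.

\begin{thm}\label{vol}
Let $U>0$ be a square integrable random time, independent of $X^\phi$. There is $c_0>0$ such that every algorithm whose expected number of evaluations is bounded uniformly in $\phi$ satisfies
\[
\sup_\phi\big\|{\rm Law}(\text{\rm output})-{\rm Law}(X_U^\phi)\big\|_{\rm TV}\ge c_0 .
\]
\end{thm}

\begin{remark}
With $U=T$, this rules out Corollary \ref{law} for a controlled volatility. It also rules out Theorem \ref{equiv}. Indeed, take a chain whose time-steps are identically distributed and independent of the past, with laws of $S_0$ and of the steps not depending on $\phi$, and which has the right occupation measure. Draw a standard exponential variable $U$, return $Y_n$ if $S_n\le U<S_{n+1}$, and start again if $U<S_0$. This would sample $X^\phi_U$ exactly.
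\end{remark}

\subsection{Application to games, policy iteration and semilinear equations}

Theorem \ref{equiv} transfers every problem that depends only on occupation measures. This includes long-run average rewards and constraints on expected costs. It also includes entropy-regularized rewards over Markov policies, since the entropy of $\Pi(t,x)$ is a function of $(t,x)$.

It applies to games as well. Let $\A=\A_1\times\dots\times\A_m$, and suppose that each player maximizes a bounded running reward, discounted or over a finite horizon. Every profile of Markov policies gives the same payoffs in the two models. Against Markov opponents, a player faces a control problem with averaged drift and reward, so by Theorem \ref{equiv}(ii) it is enough to consider Markov deviations. Hence the two games started from $x_0$ have the same Markov Nash equilibria.

Two facts about discounted Markov decision processes now hold for diffusions. Here $a$ does not depend on time and $\lambda>0$ is arbitrary.

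\begin{cor}\label{appl}
\begin{enumerate}
\item[(i)] In the setting of Theorem \ref{bell}(i), the reward $V^\phi$ of a measurable feedback $\phi:\R^d\to\A$ is of class $\mathcal C^1$. Start from any $\phi_0$, and let $\phi_{n+1}(x)$ be a measurable maximizer of $f(x,\alpha)+b(x,\alpha)\cdot\nabla V^{\phi_n}(x)$. Then
\[
0\le V-V^{\phi_n}\le2\beta^n\|f\|_\infty/\lambda .
\]
\item[(ii)] Let $H(x,p)$ be measurable and $B$-Lipschitz in $p$, with $H(\cdot,0)$ bounded. The map
\[
w\mapsto\beta Q^0w+\theta H(\cdot,\nabla\mathcal Rw)
\]
is monotone and is a $\beta$-contraction for the supremum norm. If $w$ is its fixed point, then $u=\mathcal Rw$ is a mild solution of $\lambda u=\frac12a:D^2u+H(x,\nabla u)$. That is, $u(x_0)=\E\int_0^\infty e^{-\lambda t}H(X_t,\nabla u(X_t))\,dt$ for the driftless diffusion $X$.
\end{enumerate}
\end{cor}

Over a finite horizon, exponential convergence of policy iteration was proved in \cite{KSS}. Fixed-point maps on random times for elliptic equations are studied in \cite{GRS}, for more general nonlinearities. Their contraction property requires conditions linking the Lipschitz constant in the gradient to the other parameters. No such condition appears in (ii).

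\subsection{A mild equation with nonnegative kernel}

Theorems \ref{equiv} and \ref{bell} both rest on the following identity.

\begin{prop}\label{mild}
For every control, every $t>0$ and every bounded measurable $\varphi$,
\begin{equation}\label{mildeq}
\E\varphi(X_t)=R_t\varphi(0,x_0)+\int_0^t\E\left[K^{v_s}_{t-s}\varphi(s,X_s)\right]ds .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\varphi$ is also Lipschitz, and set $u(s,x)=R_{t-s}\varphi(s,x)$. By Proposition \ref{ker}(i), $u$ is of class $\mathcal C^{1,2}$ on $[0,t)\times\R^d$. It\^o's formula shows that
\[
u(s,X_s)-\int_0^sK^{v_{s'}}_{t-s'}\varphi(s',X_{s'})\,ds',\qquad 0\le s<t,
\]
is a local martingale. By Proposition \ref{ker}(ii) and (iii), $|u|\le\|\varphi\|_\infty$ and $|K_\tau^v\varphi|\le q(\tau)\|\varphi\|_\infty$. The local martingale is thus bounded, and its expectation is $R_t\varphi(0,x_0)$.

Moreover $|u(s,x)-M(t-s)\varphi(x)|\le C\sqrt{t-s}$ and $M(0+)=1$, so that $u(s,X_s)\to\varphi(X_t)$ as $s\to t$. Dominated convergence gives \eqref{mildeq}. Both sides are integrals of $\varphi$ against finite measures, so the identity extends to bounded measurable $\varphi$.
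\end{proof}

\section{Construction of the kernels}\label{kernels}

We prove Proposition \ref{ker}. In both constructions, the equality $\int k^v\,dy=q$ follows by differentiating $\int r\,dy=M(\tau)$ under the integral sign. The main point is the sign of $k^v$.

\subsection{Additive noise}

Define $\xi=\xi(\tau)>0$ by $\tau=\frac{2d}{B^2}(\xi-1+e^{-\xi})$, and set
\[
s=1-e^{-\xi},\qquad \eta=\frac{d\,s^2}{B^2},\qquad M=e^{-2d\xi},\qquad r(\tau,t,x,y)=M\,G_\eta(y-x).
\]
Differentiating in $\tau$ gives $\xi'=B^2/(2ds)$, $\eta'=1-s$ and $q=-M'=B^2M/s$. In particular $\eta\le\tau$, and (i) and (ii) hold.

Let $z=(y-x)/\sqrt\eta$. We have $\partial_\eta G_\eta=\frac12\Delta G_\eta$, and at the point $y-x$,
\[
\Delta G_\eta=\frac{|z|^2-d}{\eta}\,G_\eta,\qquad\nabla_x\big[G_\eta(y-x)\big]=\frac z{\sqrt\eta}\,G_\eta .
\]
Since $Ms/(2\eta)=q/(2d)$ and $M/\sqrt\eta=q/(B\sqrt d)$, we get
\begin{align*}
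k^v&=\Big(q+Ms\,\frac{|z|^2-d}{2\eta}+M\,\frac{v\cdot z}{\sqrt\eta}\Big)G_\eta
=q\Big(\frac12+\frac{|z|^2}{2d}+\frac{v\cdot z}{B\sqrt d}\Big)G_\eta\\
&=\frac q2\Big(\Big|\frac z{\sqrt d}+\frac vB\Big|^2+1-\frac{|v|^2}{B^2}\Big)G_\eta .
\end{align*}
This proves (iii). Under the law $q$, the variable $\xi$ is exponential with rate $2d$, so that $k^v$ is the transition \eqref{chain}--\eqref{skew}. Its mean step is
\[
\theta=\frac{2d}{B^2}\Big(\frac1{2d}-1+\frac{2d}{2d+1}\Big)=\frac1{(2d+1)B^2}.
\]
In the variable $\xi$, the measure $\theta^{-1}M\,d\tau$ has the density $2d(2d+1)(e^{-2d\xi}-e^{-(2d+1)\xi})$. This is the initial law given in the introduction.

Finally, $\tau\le d\xi^2/B^2$ and $\xi/s\le1+\xi\le e^{2d\xi}$. Hence $q\le B^2/\xi\le B\sqrt{d/\tau}$, and
\begin{equation}\label{second}
\frac1{\theta^2}\int_0^\infty\tau^2q(\tau)\,d\tau\le(2d+1)^2d^2\,\frac{24}{(2d)^4}\le\frac{27}2 .
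\end{equation}
This proves (iv).

\subsection{H\"older continuous diffusion matrix}

We freeze a mollified diffusion matrix at the starting point, so that the mass of $r$ does not depend on $(t,x)$. The resulting errors are polynomial in the normalized displacement. To absorb them, we replace the Gaussian profile by a compactly supported one.

Let $J(\tau,t,x)$ be the mollification of $a^{-1}$ given by Lemma \ref{moll}, and let $\omega=\tau^{\gamma/2}$. For a constant $L\ge1$ chosen below, define $\tau_0\le1$ by $L\tau_0^{\gamma/2}=1/(4(d+2))$. For $\tau<\tau_0$, set
\[
\eps=L\omega,\qquad p=\frac1{2\eps}\ge6,\qquad\varrho=\frac{(y-x)\cdot J(y-x)}\tau,\qquad u=(1-\eps\varrho)_+,\qquad\Phi(\eps,\varrho)=u^p,
\]
\[
D=\frac{\sqrt{\det J}}{(2\pi\tau)^{d/2}},\qquad m(\tau)=e^{-\kappa\eps}\Big(1-\frac\tau{\tau_0}\Big)^2,\qquad\kappa=\frac{2(d+2)^2+2}\gamma .
\]
We take $r=mD\Phi$ for $\tau<\tau_0$ and $r=0$ for $\tau\ge\tau_0$. Property (i) holds because $p\ge6$, $m(\tau_0)=m'(\tau_0)=0$, and $r$ is compactly supported in $y$, locally uniformly in the other variables.

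The derivatives of the profile are
\[
\partial_\varrho\Phi=-\tfrac12u^{p-1},\qquad\partial^2_\varrho\Phi=\tfrac14(1-2\eps)u^{p-2}.
\]
The expansion $\ln\Phi=-\frac12\sum_{j\ge1}\eps^{j-1}\varrho^j/j$, valid on $\{u>0\}$, gives
\begin{equation}\label{Phi}
\Phi\le e^{-\varrho/2},\qquad0\le-\partial_\eps\Phi\le\tfrac12\varrho^2u^{p-1}\le\tfrac12\varrho^2e^{-\varrho/4}.
\end{equation}

\noindent$\bullet$ \emph{Sign of $k^v$.} Let $\mathcal L=\partial_t-\partial_\tau+\frac12a:D^2_x+v\cdot\nabla_x$ with $|v|\le B$. The constants in $O(\cdot)$ below depend on $d,\Lambda,\gamma,B$, but not on $L$. By Lemma \ref{moll} and $|y-x|^2\le\Lambda\tau\varrho$,
\[
\nabla_x\varrho=-\frac{2J(y-x)}\tau+O\Big(\frac{\omega\varrho}{\sqrt\tau}\Big),\qquad
\tau D_x^2\varrho=2J+O\big(\omega(1+\varrho)\big),\qquad
\tau(\partial_t-\partial_\tau)\varrho=\varrho+O(\omega\varrho).
\]
Using also $aJ=I+O(\omega)$ and $\sqrt\tau\le\omega\le1$, we obtain
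\begin{align*}
\tau\mathcal L\varrho&=d+\varrho+O\big(\omega(1+\varrho)\big),&\tau\nabla_x\varrho\cdot a\nabla_x\varrho&=4\varrho+O\big(\omega(1+\varrho^2)\big),\\
\tau\mathcal LD&=\big(\tfrac d2+O(\omega)\big)D,&\tau\nabla_xD\cdot a\nabla_x\varrho&=O\big(\omega(1+\varrho)\big)D .
\end{align*}
The chain rule reads
\[
\mathcal L(D\Phi)=\Phi\,\mathcal LD+\partial_\varrho\Phi\,\big(D\mathcal L\varrho+\nabla_xD\cdot a\nabla_x\varrho\big)+\tfrac12D\,\partial_\varrho^2\Phi\,\nabla_x\varrho\cdot a\nabla_x\varrho-D\eps'\partial_\eps\Phi .
\]
Its last term is nonnegative by \eqref{Phi}. On $\{u=0\}$ we have $k^v=0$. On $\{u>0\}$, for some $C_0$ independent of $L$,
\[
\frac{\tau\mathcal L(D\Phi)}D\ge\frac{u^{p-2}}2\Big[du^2-(d+\varrho)u+(1-2\eps)\varrho\Big]-C_0\,\omega(1+\varrho^2)u^{p-2}.
\]
Since $1-u=\eps\varrho$, the bracket equals $\eps[\varrho^2-(du+2)\varrho]$. Now $k^v=m\mathcal L(D\Phi)-m'D\Phi$ and $-\tau m'/m\ge\kappa\gamma\eps/2$. Therefore
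\begin{equation}\label{low}
\frac{\tau k^v}{mD\,u^{p-2}}\ge\frac\eps2\Big[\varrho^2-(d+2)\varrho+\kappa\gamma u^2\Big]-C_0\,\omega(1+\varrho^2).
\end{equation}
If $\varrho\ge2(d+2)$, the bracket in \eqref{low} is at least $\varrho^2/2\ge(1+\varrho^2)/4$. Otherwise $u\ge1/2$, and the bracket is at least
\[
\frac{\varrho^2}2-\frac{(d+2)^2}2+\frac{\kappa\gamma}4=\frac{1+\varrho^2}2 .
\]
The right-hand side of \eqref{low} is thus at least $(L/8-C_0)\omega(1+\varrho^2)$. The choice $L=\max(1,8C_0)$ gives (iii).

\smallskip
\noindent$\bullet$ \emph{Mass.} A linear change of variables gives, for $\tau<\tau_0$,
\[
M(\tau):=\int r\,dy=m(\tau)\,\mathcal I(\eps),\qquad\mathcal I(\eps)=(2\pi)^{-d/2}\int\Phi(\eps,|z|^2)\,dz .
\]
By \eqref{Phi}, $\mathcal I(0+)=1$, $\mathcal I'$ is bounded and $\int|y-x|^2r\,dy\le C\tau$. The function $q=-M'=\int k^0\,dy$ is nonnegative. As $M(0+)=1$ and $M(\tau_0)=0$, it is a probability density on $(0,\tau_0)$. Finally $q\le C(1+\eps')\le c_q\tau^{\gamma/2-1}$. This proves (ii) and (iv). \qed

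\section{Proof of the equivalence between the diffusion and the chain}\label{proofs}

Let $F_n=1*q^{*n}$ be the distribution function of the sum of $n$ time-steps. By Lemma \ref{conv}, $\sum_nF_n(T)<\infty$ for every $T$.

\subsection{Proof of Theorem \ref{equiv} and Corollary \ref{law}}

The reduction to Markov policies by disintegration is classical in each model separately \cite{DS,Bor}. Here both models lead to the same equation.

For a measure $\mathsf m$ on $\R_+\times\R^d\times\A$, let $\overline{\mathsf m}$ be its marginal in $(t,x)$. Define a measure $\mathsf m\mathcal K$ on $\R_+\times\R^d$ by
\[
\int\Psi\,d(\mathsf m\mathcal K)=\int\mathsf m(ds,dx,d\alpha)\int_0^\infty\!\!\int_{\R^d}\Psi(s+\tau,y)\,k^{b(s,x,\alpha)}(\tau,s,x,y)\,dy\,d\tau .
\]
Let $\mathsf m_0(dt,dy)=r(t,0,x_0,y)\,dt\,dy$. We claim that the occupation measure $\mathsf m$ of any control or strategy satisfies
\begin{equation}\label{flow}
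\overline{\mathsf m}=\mathsf m_0+\mathsf m\mathcal K,\qquad\overline{\mathsf m}([0,T]\times\R^d)<\infty\ \text{ for all }T .
\end{equation}
For a control, apply \eqref{mildeq} to $\Psi(t,\cdot)$, integrate in $t$, and use that $k^v$ is affine in $v$. The mass of $[0,T]\times\R^d$ is $T$. For a strategy, $\mathsf m_0$ is $\theta$ times the law of $(S_0,Y_0)$, and $\mathcal K$ maps the law of $(S_n,Y_n,A_n)$ to that of $(S_{n+1},Y_{n+1})$. The mass is at most $\theta\sum_nF_n(T)$. This proves the claim.

Since $\overline{\mathsf m}$ is $\sigma$-finite and $\A$ is Polish, we can write $\mathsf m=\overline{\mathsf m}(dt,dx)\,\Pi(t,x)(d\alpha)$ for some Markov policy $\Pi$. If the control or strategy follows a Markov policy, we take that one. Let $\mathcal K_\Pi$ be the transition kernel of $(S_n,Y_n)$ under $\Pi$. Iterating \eqref{flow} yields
\[
\overline{\mathsf m}=\sum_{j<n}\mathsf m_0\mathcal K_\Pi^j+\overline{\mathsf m}\,\mathcal K_\Pi^n .
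\]
The last term gives $[0,T]\times\R^d$ a mass at most $\overline{\mathsf m}([0,T]\times\R^d)F_n(T)$, which tends to $0$. Moreover $\mathsf m_0\mathcal K_\Pi^j$ is $\theta$ times the law of $(S_j,Y_j)$ under $\Pi$. Hence $\mathsf m$ is the occupation measure of the strategy that follows $\Pi$. This proves (i) and (ii). The last assertion follows because every Markov policy is followed by some control. \qed

\medskip
For the corollary, write $\mathsf K_{s,t}(x,dy)=\int_\A k^{b(s,x,\alpha)}(t-s,s,x,y)\,\Pi(s,x)(d\alpha)\,dy$ and $\mathsf r_t(dy)=r(t,0,x_0,y)\,dy$. By \eqref{mildeq}, the law $\mu_t$ of $X_t$ satisfies $\mu_t=\mathsf r_t+\int_0^t\mu_s\mathsf K_{s,t}\,ds$ for every $t>0$. After $n$ iterations the remainder has mass $F_n(T)$, so that
\[
\mu_T=\mathsf r_T+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<T}\mathsf r_{t_1}\mathsf K_{t_1,t_2}\cdots\mathsf K_{t_n,T}\,dt_1\cdots dt_n .
\]
The first term has mass $M(T)$, which is the probability that $N=0$. The $n$-th integrand has mass $M(t_1)q(t_2-t_1)\cdots q(T-t_n)$, which is the density of the grid on $\{N=n\}$. Once divided by its mass, each of them is the conditional law of $Z_{N+1}$ given the grid. Hence $Z_{N+1}$ has the law $\mu_T$.

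Lorden's inequality \cite{Lor} bounds the mean overshoot of the walk $\Delta_1+\dots+\Delta_n$ above $T$ by $\E\Delta_1^2/\theta$. Wald's identity then gives $\E(N+1)\le T/\theta+\E\Delta_1^2/\theta^2$. When $a=I$, we conclude with \eqref{second}. \qed

\subsection{Proof of Theorem \ref{bell}}

The expressions between braces in \eqref{B1} and \eqref{B2} are measurable in the state. They are continuous in $\alpha$, because $k^v$ is affine in $v$. By the measurable maximum theorem \cite[Theorem 18.19]{AB}, their maximum is measurable and a measurable maximizer exists. In both cases we denote the right-hand side by $\mathcal Tw$.

\smallskip
\noindent$\bullet$ \emph{Discounted reward.} The kernels $Q^v$ are Markov, so $\mathcal T$ is a $\beta$-contraction on bounded measurable functions and has a unique fixed point. For any bounded measurable $w$ and any control, multiply \eqref{mildeq} by $e^{-\lambda t}/\theta$ and integrate in $t$. This gives
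\begin{equation}\label{ver}
\mathcal Rw(x_0)=\frac1\theta\,\E\int_0^\infty e^{-\lambda t}\big(w-\beta Q^{v_t}w\big)(X_t)\,dt .
\end{equation}
Take for $w$ the fixed point, and let $\delta(x,\alpha)\ge0$ be the difference between $w(x)$ and the braces in \eqref{B1}. As $Q^v$ is affine in $v$, \eqref{ver} becomes
\[
\int e^{-\lambda t}f\,d\nu=\mathcal Rw(x_0)-\frac1\theta\int e^{-\lambda t}\delta\,d\nu .
\]
The reward is thus at most $\mathcal Rw(x_0)$, with equality for a control that follows a maximizer.

\smallskip
\noindent$\bullet$ \emph{Finite horizon.} If $|w_{T-s}-w'_{T-s}|\le h(s)$ for all $s\in(0,T]$, then $k^v\ge0$ and $\int k^v\,dy=q$ imply
\[
|(\mathcal Tw)_{T-s}-(\mathcal Tw')_{T-s}|\le(q*h)(s).
\]
Let $w^n=\mathcal T^n0$ and $h_0=\theta(\|f\|_\infty+\|g\|_\infty q)$. By induction, $|w^{n+1}_{T-s}-w^n_{T-s}|\le(q^{*n}*h_0)(s)$.

Consider the norm $\sup(T-t)^{1-\gamma/2}|w|$. By Lemma \ref{conv}, $\mathcal T$ is Lipschitz for this norm, and the Lipschitz constants of its powers are summable. Hence $w^n$ converges to a fixed point $w$, which is unique.

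Let $\bar V$ be the right-hand side of \eqref{V2}. Since $\sum_{j\ge n}M*q^{*j}=F_n$,
\[
|\bar V-V_n|\le\frac1\theta\sum_{j\ge n}(M*q^{*j}*h_0)(T)=\frac1\theta(F_n*h_0)(T)\le\big(T\|f\|_\infty+\|g\|_\infty\big)F_n(T).
\]
Lemma \ref{conv} turns this into the announced bound.

It remains to show that $V=\bar V$. Apply \eqref{mildeq} to $g$ at time $T$ and to $w_t/\theta$ at time $t$, integrate the second identity over $(0,T)$, and add. Fubini's theorem applies because $(T-t)^{\gamma/2-1}$ is integrable. We get
\[
\E g(X_T)+\frac1\theta\int_0^T\E w_t(X_t)\,dt=\bar V(x_0)+\frac1\theta\,\E\int_0^T\Big(\theta K^{v_s}_{T-s}g+\int_0^{T-s}K_\tau^{v_s}w_{s+\tau}\,d\tau\Big)(s,X_s)\,ds .
\]
Let $\delta(t,x,\alpha)\ge0$ be the difference between $w_t(x)$ and the braces in \eqref{B2}. The identity reads
\[
\E g(X_T)+\int_{\{t<T\}}f\,d\nu=\bar V(x_0)-\frac1\theta\int_{\{t<T\}}\delta\,d\nu ,
\]
and we conclude as in the discounted case. \qed

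\subsection{Proof of Corollary \ref{appl}}

Since $k^v=k^0+v\cdot\nabla_xr\ge0$ for all $|v|\le B$, we have $B|\nabla_xr|\le k^0$. We may therefore differentiate $\mathcal Rw$ under the integral sign. For bounded measurable $w$, it is of class $\mathcal C^1$ and
\begin{equation}\label{aff}
\beta Q^vw=\beta Q^0w+\theta\,v\cdot\nabla\mathcal Rw .
\end{equation}

(i) Let $\mathcal T_\phi w(x)$ be the braces in \eqref{B1} at $\alpha=\phi(x)$, and let $w^\phi$ be the fixed point of the monotone contraction $\mathcal T_\phi$. By \eqref{ver}, $V^\phi=\mathcal Rw^\phi$. By \eqref{aff}, the rule defining $\phi_{n+1}$ means exactly that
\[
\mathcal T_{\phi_{n+1}}w^{\phi_n}=\mathcal Tw^{\phi_n}.
\]
The right-hand side is at least $w^{\phi_n}$, so iterating $\mathcal T_{\phi_{n+1}}$ gives $w^{\phi_{n+1}}\ge\mathcal Tw^{\phi_n}$. Similarly $w^\phi\le w$ for every $\phi$, where $w$ solves \eqref{B1}. Consequently
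\[
0\le w-w^{\phi_n}\le\beta^n\|w-w^{\phi_0}\|_\infty\le\frac{2\theta\beta^n\|f\|_\infty}{1-\beta}.
\]
We apply the positive operator $\mathcal R$ and use $\mathcal R1=(1-\beta)/(\theta\lambda)$.

(ii) Fix $w,w'$ and $x$. There is $v$ with $|v|\le B$ such that
\[
H(x,\nabla\mathcal Rw(x))-H(x,\nabla\mathcal Rw'(x))=v\cdot\nabla\mathcal R(w-w')(x).
\]
By \eqref{aff}, the images of $w$ and $w'$ differ at $x$ by $\beta Q^v(w-w')(x)$. This gives monotonicity and contraction. The formula for $u$ is \eqref{ver} with $v_t=0$. \qed

\section{Proof of the optimality results}\label{limits}

\subsection{Proof of Theorem \ref{step}}

For $\lambda>0$ and $\xi\in\R^d$, let $\hat P=\int e^{-\lambda t+i\xi\cdot z}\,dP$, and define $\hat P_v$ likewise. The assumption with $f=e^{-\lambda t}$ shows that $|\hat P_v|<1$. Summing the geometric series then gives
\[
1-\hat P_v=\vartheta\,\hat P\,\big(\lambda+\tfrac12|\xi|^2-iv\cdot\xi\big).
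\]
Let $\lambda\to0$, and denote by $p$ and $p_v$ the convolutions with $G_\eps$ of the spatial marginals of $P$ and $P_v$. These are smooth probability densities with integrable derivatives, and
\[
p_v=G_\eps+\vartheta\big(\tfrac12\Delta p-v\cdot\nabla p\big).
\]
As $p_v\ge0$ for all $|v|\le B$, we have $\vartheta B|\nabla p|\le p_0$ everywhere. In particular $\vartheta\int|\nabla p|\le1/B$. Integrating by parts, we obtain for every $L>0$
\[
\int(|z|\wedge L)\,p_0\,dz=\int(|z|\wedge L)\,G_\eps\,dz-\frac\vartheta2\int_{\{|z|<L\}}\frac z{|z|}\cdot\nabla p\,dz\le\sqrt{d\eps}+\frac1{2B}.
\]
Thus $|z||\nabla p|$ is integrable, and a second integration by parts yields
\[
\vartheta Bd=-\vartheta B\int z\cdot\nabla p\,dz\le\int|z|\,p_0\,dz\le\sqrt{d\eps}+\frac1{2B}.
\]
We let $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{vol}}

We use a classical fact of homogenization: fast oscillations in space produce a harmonic mean, and fast oscillations in time an arithmetic mean. We then show that finitely many evaluations cannot tell the two apart.

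Choose a unit vector $e$ such that the numbers $c_j=e\cdot a_je$ differ, and set
\[
c_-=\frac2{1/c_1+1/c_2}<c_+=\frac{c_1+c_2}2 .
\]
Our feedbacks depend only on $(t,z)$, where $z=e\cdot x$, and we write $c(t,z)=c_{\phi(t,x)}$. The process $Z=e\cdot X^\phi$ is a martingale with bracket $\int_0^tc(s,Z_s)\,ds$. Hence $\E Z_t^2=\E\int_0^tc(s,Z_s)\,ds$ and $\E Z_t^4\le Ct^2$. It\^o's formula applies to $\psi(Z)$ as soon as $\psi'$ is Lipschitz, by the It\^o-Tanaka and occupation times formulas. Let $h\in(0,1/4)$. The constants $C$ depend only on $c_1$ and $c_2$.

\smallskip
\noindent$\bullet$ \emph{First family.} Tile $\R_+\times\R$ by the rectangles $[ih,(i+1)h)\times[2jh,2(j+1)h)$. In each of them, let $\phi$ equal $1$ on one spatial half and $2$ on the other, in either order. On the $i$-th time interval, $c$ depends only on $z$. Take $\psi$ with $\psi''=1/c-1/c_-$ and $\psi'(0)=0$. Then $|\psi'|\le Ch$, so that for $t\in[ih,(i+1)h]$,
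\[
\Big|\E\int_{ih}^t\Big(1-\frac{c(s,Z_s)}{c_-}\Big)ds\Big|=2\big|\E[\psi(Z_t)-\psi(Z_{ih})]\big|\le Ch^{3/2}.
\]
Summing over $i$, we obtain $|\E Z_t^2-c_-t|\le C(1+t)\sqrt h$.

\smallskip
\noindent$\bullet$ \emph{Second family.} Use the rectangles $[2ih^5,2(i+1)h^5)\times[jh,(j+1)h)$, each split into two temporal halves on which $\phi$ equals $1$ and $2$, in either order. If $Z$ does not meet $h\mathbb Z$ during one of the time intervals, the average of $c(s,Z_s)$ over this interval is $c_+$. If it does, there are two possibilities. Either $Z$ moves by more than $h^2/2$ from its initial position, which has probability at most $Ch$ by Doob's inequality. Or it spends the whole interval in the $h^2$-neighbourhood $E_h$ of $h\mathbb Z$.

Take $\psi$ with $\psi''=\mathbf 1_{E_h}-2h$ and $\psi(0)=\psi'(0)=0$. Then $|\psi'|\le2h^2$, and
\[
\E\int_0^t\big(\mathbf 1_{E_h}(Z_s)-2h\big)c(s,Z_s)\,ds=2\,\E\psi(Z_t)\le Ch^2\sqrt t .
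\]
The expected time spent in $E_h$ before $t$ is therefore at most $C(1+t)h$. It follows that $|\E Z_t^2-c_+t|\le C(1+t)h$.

\smallskip
\noindent$\bullet$ \emph{Conclusion.} Let $\delta=(c_+-c_-)\E U/8$. Since $\E Z_U^4\le C\,\E U^2$, we can fix $L$ such that $\varphi(x)=(e\cdot x)^2\wedge L$ has the following property for all small $h$. The quantity $\E\varphi(X_U^\phi)$ is within $\delta$ of $c_-\E U$ throughout the first family, and within $\delta$ of $c_+\E U$ throughout the second.

Choose the order in each rectangle by independent fair coins. Let $m_-$ and $m_+$ be the resulting means of $\varphi(\text{output})$ for the two families. Interrupt the algorithm after $n$ evaluations, returning $0$ in that case. By Markov's inequality, for $n$ large and independent of $h$, this changes $m_\pm$ by at most $\delta$.

For a fixed seed, the interrupted algorithm can visit only finitely many points, over all possible answers. For $h$ small, those with distinct values of $(t,e\cdot x)$ lie in distinct rectangles. In both families the values of $\phi$ at these points are then independent and uniform on $\{1,2\}$, so the conditional laws of the output coincide. By dominated convergence over the seed, $|m_+-m_-|\le3\delta$ for $h$ small.

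If the total variation error is at most $\eps$ for every $\phi$, then $|m_\pm-c_\pm\E U|\le\delta+L\eps$. Hence $8\delta\le5\delta+2L\eps$. The theorem holds with $c_0=3\delta/(2L)$, which does not depend on the algorithm. \qed

\appendix
\section{Appendix}

\begin{lem}\label{conv}
Let $q$ be a probability density with $q(\tau)\le c_q\tau^{\gamma/2-1}$, and let $c_*=c_q\Gamma(\gamma/2)$. For $n\ge0$ and $\ell>0$, the function $h_\ell(s)=s^{\ell-1}/\Gamma(\ell)$ satisfies $q^{*n}*h_\ell\le c_*^n\,h_{\ell+n\gamma/2}$. In particular
\[
F_n(T)\le\frac{(c_*T^{\gamma/2})^n}{\Gamma(1+n\gamma/2)},\qquad\sum_{j\ge n}M*q^{*j}=F_n .
\]
\end{lem}

\begin{proof}
We have $q\le c_*h_{\gamma/2}$ and $h_\ell*h_{\ell'}=h_{\ell+\ell'}$, which gives the first bound. The second is the case $\ell=1$. Finally $M=1-1*q$, so that $M*q^{*j}=F_j-F_{j+1}$.
\end{proof}

\begin{lem}\label{moll}
Extend $a$ by $a(t,\cdot)=a(0,\cdot)$ for $t<0$. Let $\chi$ be a smooth probability density supported in the unit ball of $\R^{1+d}$, and set
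\[
J(\tau,t,x)=\int a^{-1}(t-\tau s,x-\sqrt\tau z)\,\chi(s,z)\,ds\,dz .
\]
Then $J$ is smooth for $\tau>0$, $\Lambda^{-1}I\le J\le\Lambda I$, and
\[
\|J-a^{-1}\|+\tau\|\partial_\tau J\|+\tau\|\partial_tJ\|+\sqrt\tau\,\|\nabla_xJ\|+\tau\|D_x^2J\|\le C\tau^{\gamma/2}.
\]
\end{lem}

\begin{proof}
The matrix $J$ is the convolution of $a^{-1}$ with $\chi_\tau(s,z)=\tau^{-1-d/2}\chi(s/\tau,z/\sqrt\tau)$. By \eqref{H}, $a^{-1}$ differs from $a^{-1}(t,x)$ by at most $C\tau^{\gamma/2}$ on the domain of integration. This bounds $J-a^{-1}$. The derivatives $\partial_\tau\chi_\tau$, $\partial_s\chi_\tau$, $D_z^2\chi_\tau$ and $\nabla_z\chi_\tau$ have zero integral, so $a^{-1}(t,x)$ may be subtracted before integrating against them. The $L^1$-norm is $O(\tau^{-1})$ for the first three and $O(\tau^{-1/2})$ for the last.
\end{proof}

\end{document}
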